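\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\etal}{\emph{et al.}}
\DeclareMathOperator{\VD}{VD}

\title{Optimal Deterministic Time-Space Trade-offs for\\ Voronoi Diagrams of Points and Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ sites. The \emph{Voronoi diagram} of $S$ partitions
space according to the closest site. We ask how fast its vertices can be
reported if $S$ is read-only and the workspace has $O(s)$ words of
$\Theta(\log n)$ bits. For points in the plane, the best published running
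time is $O((n^2/s)\log s)$. For points in $\R^d$, with $d\ge2$ fixed, we give
a deterministic algorithm with running time
\[
O\Big(n\Big(\frac{n}{s\log n}\Big)^{\lceil d/2\rceil}+n^{\lceil d/2\rceil}+n\log n\Big).
\]
It works for every $s\ge1$ and needs no general position assumption. For
disjoint line segments in general position in the plane, we obtain the
deterministic bound $O(n^2/(s\log n)+n\log n)$. Up to the additive term
$n\log n$, both bounds are optimal, even among randomized algorithms. The
main tool is a derandomization of Clarkson--Shor sampling that loses only a
constant factor and runs in a constant number of words.
\end{abstract}

\section{Introduction}

An algorithm may be able to read its input without having room to copy it or
permission to rearrange it. It must then recompute what it cannot remember,
and a \emph{time-space trade-off} measures the cost of doing so. For sorting,
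this cost is known. With $b$ bits of workspace, $\Omega(n^2/b)$ time is
necessary~\cite{BC82,Beame91}, and $O(n^2/b)$ time suffices for
$\log n\le b\le n/\log n$~\cite{PR98}. Darwish and Elmasry~\cite{DE14}
achieved the same bound for planar convex hulls.

For planar Voronoi diagrams, Asano \etal~\cite{AMRW11} gave an $O(n^2)$-time
algorithm with $O(1)$ words. The first trade-off is due to Korman
\etal~\cite{KMRRSS18}, who report the Voronoi vertices in expected time
$O((n^2/s)\log s+n\log s\log^*s)$ with $O(s)$ words. Banyassady
\etal~\cite{BKMRRSS18} improved this to deterministic time
$O((n^2/s)\log s)$, and Ahn \etal~\cite{ABOS17} compute an arbitrary
triangulation in time $O(n^2/s+n\log s)$. In higher dimensions, reverse
search~\cite{AF92} takes $O(n^{\lceil d/2\rceil+1})$ time with constant
workspace. See~\cite{BKM18} for a survey. We know of no published trade-off
for Voronoi diagrams of line segments.

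We use the same model as these papers. The sites lie in a read-only array
with random access, and the output goes to a write-only stream. The workspace
has $O(s)$ words of $\Theta(\log n)$ bits. As usual~\cite{BKM18}, a word may
also hold a number of bounded algebraic degree that is determined by $O(1)$
input coordinates, and predicates on $O(1)$ sites take constant time. As
in~\cite{KMRRSS18}, the task is to report every Voronoi vertex once, in any
order, together with sites that define it. Unlike~\cite{BKMRRSS18}, we do not
pair up the two endpoints of each Voronoi edge.

For $n$ arbitrary points in $\R^d$ and every $s\ge1$, we solve this task
deterministically in time
\[
O\big(n\,(n/(s\log n))^{\lceil d/2\rceil}+n^{\lceil d/2\rceil}+n\log n\big);
\]
see Section~\ref{sec:points}. In the plane, this is
$O(n^2/(s\log n)+n\log n)$, which saves a factor $\log n\log s$
over~\cite{KMRRSS18,BKMRRSS18} for $s\le n/\log^2n$. In
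Section~\ref{sec:segments}, we prove the planar bound for disjoint line
segments in general position. A standard counting argument
(Appendix~\ref{app:lower}) shows that our running times are optimal for all
$s$ if $d\ge3$, and for $s\le n/\log^2n$ in the plane. For larger $s$, the
planar algorithms take the classical $O(n\log n)$ time. The hidden constants
are large.

Like Korman \etal, we divide the problem with the help of a
sample~\cite{CS89,CF90}. The main difficulty is to find this sample
deterministically. It can have almost $n$ elements, while we may have only
$O(1)$ words, and the classical derandomizations~\cite{CF90,Chazelle93} store
the sample and its conflict lists. Limited independence gives samples with
short seeds~\cite{Mulmuley96}, but trying all seeds is too slow. Nor is there
a black-box way to remove randomness from a time-space trade-off at no
cost~\cite{YZ23}. In Section~\ref{sec:sampling}, we construct the sample
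scale by scale. At each scale, we choose hash functions with $O(\log n)$ bits
in total, so that their samples mostly hit the large conflict sets
\emph{and mostly miss the small ones}. The second property lets us forget all
earlier scales.

Several ingredients adapt known ideas. Our brackets are related to
Mnets~\cite{MR17}. They are found by a recursion like the one for read-only
selection~\cite{MR96}, combined with the usual way of saving samples through
expanders~\cite{HLW06}. The hash functions are chosen by iterative
reweighting~\cite{CW89}. For small subproblems, we use merge-and-reduce
summaries~\cite{CM96,BCEG07}, as well as pointers that become more precise as
their number drops~\cite{PR98,AEK13}.

\section{Halfspaces and Lists}\label{sec:setup}

We first treat point sites, through a more general problem. Fix $D\ge2$ and
put $m=\lfloor D/2\rfloor$. We are given a set $H$ of $n$ closed halfspaces
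in $\R^D$, a simplex $\Delta_0$, and a point $o$ in the interior of all of
them. The $D+1$ halfspaces that define $\Delta_0$ are the \emph{walls}. All
points that we consider lie in $\Delta_0$. For $R\subseteq H$, let
$P(R)=\Delta_0\cap\bigcap R$. The goal is to report the vertices of $P(H)$.

For a point set $S\subset\R^d$, we take $D=d+1$, so $m=\lceil d/2\rceil$. A
site $p$ gives the halfspace $\{(y,z) : z\ge2\langle p,y\rangle-\|p\|^2\}$,
and $o=(0,1)$. The simplex $\Delta_0$ is very large and is handled
symbolically. The Voronoi vertices are the projections of the vertices of
$P(H)$ that lie on no wall.

Until Section~\ref{sec:degenerate}, we assume \emph{general position}:
bounding hyperplanes with a common point have linearly independent normals.
Then $P(R)$ is a simple polytope. By the upper bound theorem, it has
$O(1+|R|^m)$ faces.

We assume that $n$ exceeds a suitable constant, and we ignore harmless
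rounding. The notation $\Ot$ hides factors $\log^{O(1)}n$. A number is
\emph{large} if it is at least $\log^cn$, for a constant $c$ that is big
enough in terms of the constants fixed before.

Since samples cannot be stored, we describe them implicitly. A \emph{list}
$X$ is a set of integer \emph{labels} between $1$ and $\Ot(n)$, each of which
names a halfspace. It has a description of $O(1)$ words, from which we can
test a label for membership and find its halfspace in $\Ot(1)$ time with
$O(1)$ words. A halfspace may be named $\Ot(1)$ times, and $|X|$ counts
labels. A \emph{scan} of a list takes $\Ot(n)$ time. For a point $x$, let
$X(x)$ be the sublist of labels whose halfspace does not contain $x$. We call
$|X(x)|$ the \emph{level} of $x$ in $X$.

The dissection in the next lemma is Chazelle's geode~\cite{Chazelle93}.

\begin{lemma}\label{lem:enum}
Let $R$ and $X$ be lists, and let $P(R)$ have $f$ vertices. With $O(f)$ scans
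and $O(1)$ words, we can enumerate these vertices, and we can enumerate
simplices with disjoint interiors whose union is $P(R)$. Each simplex is
assigned to a vertex $v$ such that all its corners have level at most
$|X(v)|$ in $X$, and each vertex receives at most $D!$ simplices.
\end{lemma}

\begin{proof}
Starting from $o$, we reach a vertex by shooting $D$ rays. Given one vertex
of a simple polytope, reverse search~\cite{AF92} enumerates all vertices with
$O(1)$ words and $O(1)$ pivots per vertex. A pivot takes one scan.

To dissect a face $F$, we enumerate its vertices and choose one of minimum
level as the apex. We then enumerate them again, and we recognize each facet
of $F$ at its lexicographically smallest vertex by a local test. If the facet
avoids the apex, we dissect it recursively and join its simplices to the
apex. Every simplex corresponds to a chain of faces
$F_D\supset\dots\supset F_0=\{v\}$, and we assign it to $v$. A vertex lies in
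$D!$ such chains. This also bounds the total number of pivots by $O(f)$.
\end{proof}

\section{Deterministic Sampling with Constant Workspace}\label{sec:sampling}

In this section, we find a list $R$ that behaves like a random sample of
$n/k$ halfspaces. We first construct samples that are too big by a factor
$k^\eps$, and we remove this factor at the end. All algorithms in this
section use $O(1)$ words.

\subsection{Brackets}

We begin by approximating all sets $K(x)$ of a list $K$ by a few fixed sets.

\begin{lemma}\label{lem:brackets}
For every $\beta>0$, there is a constant $c$ with the following property. Let
$K$ be a list with $|K|\le k=\Ot(n)$, and let $2\le r\le k$. In time
$\Ot(nk^\beta r^c)$, we can enumerate at most $r^c$ pairs $(B,C)$ of sublists
of $K$, called \emph{brackets}, with $|C\setminus B|\le k/r$, such that every
point $x$ has a bracket with $B\subseteq K(x)\subseteq C$.
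\end{lemma}

\begin{proof}
A member of $K$ \emph{separates} two points if they lie strictly on different
sides of its hyperplane. A set $N\subseteq K$ is a \emph{$\lambda$-separator}
if any two points that are separated by more than $\lambda$ members of $K$
are separated by a member of $N$. The \emph{nodes} of $N$ are the vertices in
$\Delta_0$ of the arrangement of $N$ and the walls. Two nodes are
\emph{compatible} if no member of $N$ separates them. The \emph{width} of $N$
is the maximum number of members of $K$ that separate two compatible nodes. A
\emph{piece} is the relative interior of the convex hull of at most $D+1$
pairwise compatible nodes.

Two points that $N$ does not separate lie in a common polytope, formed by
$\Delta_0$ and one closed side of each hyperplane of $N$. Its vertices are
pairwise compatible nodes. With $a=(D+1)^2$, Carath\'eodory's theorem
therefore gives two facts.
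\begin{enumerate}
\item A $\lambda$-separator has width at most $\lambda$, and a set of width
at most $\lambda$ is an $a\lambda$-separator.
\item The pieces cover $\Delta_0$. On each piece of a $\lambda$-separator,
all but $a\lambda$ of the affine functions that define the members of $K$
have constant sign.
\end{enumerate}

We prove the following claim by induction on the constant $t$. \emph{Let $g$
be a square, let $|K|\le g^t$, and let the labels of $K$ lie in an interval
of length $\nu$. Then $K$ has a $(g^t/r)$-separator, given as a sequence of
$r^{O(1)}$ entries (some may be blank), such that any requested entry can be
computed in time $\Ot(\nu gr^{O(1)})$.} The exponents depend on $t$.

For $t=0$, take $K$ itself. For $t\ge1$, put $r'=3ar$ and $\lambda=g^t/r'$.
Cut $K$ into consecutive groups $K_1,\dots,K_g$ of size at most $g^{t-1}$.
Let $N_i$ be the $(\lambda/g)$-separator for $K_i$ given by induction. We
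show that the union of a few sets $N_i$ is a separator for $K$.

For the analysis only, fix a $(\lambda/2a)$-separator for $K$ of size
$r^{O(1)}$. It exists by the $\eps$-net theorem~\cite{HW87}. For every pair
of its pieces, let $Z$ consist of the members of $K$ that are positive on all
of one piece and negative on all of the other. If more than $3\lambda$
members separate $x$ and $y$, then the set $Z$ for their pieces has more than
$2\lambda$ members, and all of them separate $x$ and $y$. For such a $Z$, let
$I_Z=\{i : |Z\cap K_i|>\lambda/g\}$. From
$2\lambda<|I_Z|g^{t-1}+\lambda$, we get $|I_Z|>g/r'$. For each $i\in I_Z$,
some member of $N_i$ separates $x$ and $y$.

The Margulis--Gabber--Galil graph on $g$ vertices is explicit and
$8$-regular, and its nontrivial eigenvalues have absolute value at most
$5\sqrt2$~\cite{HLW06}. A power of it has normalized nontrivial eigenvalues
of absolute value at most $\mu$ and degree $\mu^{-O(1)}$. By the expander
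mixing lemma, at most $\mu^2r'g$ of its vertices have no neighbor in $I_Z$.
There are $r^{O(1)}$ sets $Z$. Thus, for a suitable $\mu=r^{-O(1)}$, some
vertex has a neighbor in every $I_Z$. For a vertex $z$, let $N(z)$ be the
concatenation of the $N_i$ over all neighbors $i$ of $z$. We have shown that
some $N(z)$ is a $3\lambda$-separator. We use the first $N(z)$ of width at
most $3\lambda$. It is a $(g^t/r)$-separator.

To compute an entry, we search for this $z$ anew. Finding the width of $N(z)$
takes $r^{O(1)}$ scans of the interval and $r^{O(1)}$ requests for entries of
the $N_i$. A request needs one scan to locate $K_i$, and one recursive call.
Since the graph is regular, each group receives only $r^{O(1)}$ requests
during the whole search. The groups occupy disjoint intervals, so the claim
follows.

Now take $t=\lceil1/\beta\rceil$ and $g=\Theta(k^{1/t})$, and enumerate the
pieces of a $(k/ar)$-separator. For each piece, let $B$ be the intersection
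and $C$ the union of the sets $K(x)$ over its points $x$. Membership in $B$
and $C$ is determined by the signs at the nodes of the piece.
\end{proof}

\subsection{Samples with Short Descriptions}

Suppose that labels have $\ell$ bits. Fix a prime $p$, an integer $q\le p$,
and a constant $u$. A \emph{filter} $\varphi$ consists of an element
$z\in\mathbb{F}_p$ and a polynomial $\psi$ over $\mathbb{F}_p$ of degree less
than $u$. The \emph{fingerprint} of a label with bits $i_0,\dots,i_{\ell-1}$
is $\sum_ji_jz^j$. The filter \emph{keeps} the label if $\psi$ maps its
fingerprint into $\{0,\dots,q-1\}$, and $\varphi(Y)$ is the set of labels in
$Y$ that are kept. There are $p^{u+1}$ filters. A random filter keeps each
label with probability $q/p$. Two labels have the same fingerprint with
probability at most $\ell/p$. For fixed $z$, labels with distinct
fingerprints are kept $u$-wise independently.

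\begin{lemma}\label{lem:rounds}
Fix $\eps,\gamma\in(0,1)$. Let $X$ be a list, and let $k\le|X|$ be large. Let
$\cB$ and $\cC$ be families of $n^{O(1)}$ sublists of $X$, where $|B|\ge k$
for $B\in\cB$ and $|C|\le k^{1-\eps}$ for $C\in\cC$. We can find a number
$\theta\in[1/k,k^{\eps-1}]$ and $L=O(\log n)$ sublists $A_1,\dots,A_L$ of
$X$, described by $O(1)$ words in total, such that
\begin{enumerate}
\item[(i)] $|A_i|\le2\theta|X|$ for all $i$;
\item[(ii)] each $B\in\cB$ has $|A_i\cap B|\ge\theta|B|/2$ for all but
$\gamma L$ indices $i$; and
\item[(iii)] each $C\in\cC$ has $A_i\cap C=\emptyset$ for all but $\gamma L$
indices $i$.
\end{enumerate}
The algorithm enumerates $\cB\cup\cC\cup\{X\}$ a total of $\Ot(k^\eps)$
times, and it spends $\Ot(n)$ time on each enumerated set.
\end{lemma}

\begin{proof}
Put $t=\lceil6/\eps\rceil$, $q=\lfloor k^{1/(t+1)}/2\rfloor$ and
$w=\lfloor k^{1/(t+1)^2}\rfloor$. We use filters with $u=2$ and a prime
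$p\in[q^2,2q^2]$. Let $\pi=q/p\ge k^{-1/(t+1)}$ and
$\theta=\pi^t=\Theta(k^{1/(t+1)-1})$. In round $i$, we choose $t$ filters,
one after another, and $A_i$ consists of the labels of $X$ that all of them
keep.

Let $Y$ be what remains of a set after the filters chosen so far in the
current round. If the set is $X$ or belongs to $\cB$, it \emph{fails} at the
next filter $\varphi$ if $|\varphi(Y)|$ differs from $\pi|Y|$ by more than
$\pi|Y|/2t$. A set of $\cC$ fails if $|\varphi(Y)|>w\pi|Y|$. A set that does
not fail in round $i$ satisfies its requirement for $A_i$. This is because
$(1\pm1/2t)^t\in[1/2,2]$ and
$w^t\theta k^{1-\eps}=O(k^{2/(t+1)-\eps})<1$.

A set that has not yet failed in this round fails at a random filter with
probability at most $1/w$. For $\cC$, this is Markov's inequality. For the
other sets, we have $|Y|\ge\pi^{t-1}k/2\ge\pi^{-2}/2$, and the variance of
$|\varphi(Y)|$ is at most $\pi|Y|+|Y|^2\pi\ell/p$. By Chebyshev's inequality,
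the probability is $O(\ell/q)$, which is at most $1/w$ as $k$ is large.

Give each set of $\cB\cup\cC$ the weight $w^f$, where $f$ is the number of
earlier rounds in which it failed. Let $W$ be the total weight. By Markov's
inequality, there is a filter at which $X$ does not fail and at which the
newly failing sets have weight at most $2W/w$. We find one by trying all
$p^3$ filters. The weight and the status of a set are recomputed by
$\Ot(1)$ scans whenever we need them.

In one round, sets of weight at most $2tW/w$ fail, so $W$ grows by a factor
of at most $1+2t$. Let $F=2+|\cB|+|\cC|$. After
$L=\lceil2\log F/(\gamma\log w)\rceil$ rounds, a set with $f$ failures
satisfies $w^f\le(1+2t)^LF$, and so $f\le\gamma L$. Since
$L=O(\log n/\log k)$, all filters together take $O(\log n)$ bits, and all
weights are $n^{O(1)}$. The number of enumerations is
$O(Ltp^3)=\Ot(k^\eps)$.
\end{proof}

\subsection{Approximating All Levels}

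The next lemma isolates the geometry that we need. Its bounds are generous
for halfspaces, so that they also hold for segments.

\begin{lemma}\label{lem:cover}
Fix $\beta>0$. Let $X$ be a list, and let $\kappa$ be large.
\begin{enumerate}
\item[(i)] If $|X(y)|>\kappa$, there is a point $y'$ with
$X(y')\subseteq X(y)$ and $\kappa/2\le|X(y')|\le\kappa$.
\item[(ii)] For every list $R$, we can enumerate a family $\cK(R,\kappa)$ of
sublists of $X$, each of size at most $2\kappa$. The number of sets and the
number of scans are $\Ot((1+|R|^m+|X|/\kappa)\kappa^\beta)$. Suppose that all
points of $P(R)$ have level at most $\kappa$ in $X$. Then, for each
$x\in P(R)$, the set $X(x)$ is covered by at most $D+1$ sets $K$ with the
following property: there is a set $Q$ of at most $D+1$ halfspaces of $R$
such that $K\in\cK(R',\kappa)$ whenever $Q\subseteq R'\subseteq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
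For (i), move from $y$ straight to $o$. Labels only leave $X(\cdot)$, and
only $\Ot(1)$ of them leave at a time. For (ii), take the sets $X(v)$ for the
vertices $v$ of $P(R)$ of level at most $\kappa$. A point $x\in P(R)$ is a
convex combination of at most $D+1$ vertices, and their sets cover $X(x)$.
For each of these vertices, let $Q$ consist of its defining halfspaces.
\end{proof}

\begin{lemma}\label{lem:approx}
Fix $\eps\in(0,1)$. Let $X$ be a list, and let $k\le|X|$ be large. With
$\Ot((|X|/k)^mk^\eps)$ scans, we can find a number $\eta\in[1/k,k^{\eps-1}]$
and a list $A$ of halfspaces from $X$ such that $|A|\le2\eta|X|$ and
\[
|A(x)|\ge\frac{\eta\,|X(x)|}{8(D+1)}\qquad\text{for all points $x$ with }|X(x)|\ge k.
\]
\end{lemma}

\begin{proof}
Let $\beta=\eps/16$, and let $c$ be the constant of
Lemma~\ref{lem:brackets} for $\beta$. Choose $\alpha\in(0,1/2]$ with
$(3c+1)\alpha\le\eps/4$. Put $\kappa_{-1}=\kappa_0=|X|$ and
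$\kappa_{j+1}=\kappa_j^{1-\alpha}$ for $j\ge0$. Let $J\ge0$ be the first
index with $\kappa_{J+1}\le k$. Then $J=O(\log\log n)$, and $\kappa_j\ge k$
for $j\le J$. All levels in this proof refer to $X$.

We run stages $j=0,\dots,J$. In stage $j$, we have an $O(1)$-word description
of a family $\cK_j$ of sublists of $X$ with three properties. Its sets have
size at most $2\kappa_{j-1}$. Its cardinality, and the number of scans needed
to enumerate it, are $\Ot((|X|/\kappa_j)^m\kappa_j^{2\beta})$. Finally, for
every point $x$ of level at most $\kappa_j$, the set $X(x)$ is covered by at
most $D+1$ sets of $\cK_j$. We start with $\cK_0=\{X\}$.

Apply Lemma~\ref{lem:brackets} to each set of $\cK_j$, with
$r=4(D+1)\kappa_{j-1}/\kappa_{j+1}=O(\kappa_j^{3\alpha})$. The resulting
brackets have $|C\setminus B|\le\kappa_{j+1}/(2(D+1))$. Hence:
\begin{enumerate}
\item[(a)] If $\kappa_{j+1}\le|X(x)|\le\kappa_j$, then some bracket has
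$B\subseteq X(x)$ and $|B|\ge|X(x)|/(2(D+1))$.
\item[(b)] If $|X(x)|\le\kappa_{j+1}$, then $X(x)$ is covered by at most
$D+1$ sets $C$, each of size at most $2\kappa_{j+1}$.
\end{enumerate}

If $j<J$, we construct $\cK_{j+1}$ as follows. Let $k_j=\kappa_j/(4(D+1))$,
and note that $2\kappa_{j+1}\le k_j^{1-\alpha/2}$. Apply
Lemma~\ref{lem:rounds}, with threshold $k_j$, exponent $\alpha/2$ and
$\gamma=1/(D+3)$, to the sets $B$ of size at least $k_j$ and the sets $C$ of
size at most $2\kappa_{j+1}$. This gives lists $A_1,\dots,A_L$ of size at
most $|X|/\kappa_{j+1}$. Define
\[
\cK_{j+1}=\bigcup_{1\le i_0,\dots,i_D\le L}\cK(A_{i_0}\cup\dots\cup A_{i_D},\kappa_j).
\]
This family is determined by $X$ and the new filters, so we can discard the
description of $\cK_j$. Since $L^{D+1}=\Ot(1)$, the first two properties
follow from Lemma~\ref{lem:cover}(ii).

For the third property, let $|X(x)|\le\kappa_{j+1}$. Put
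$I=\{i : A_i\cap X(x)=\emptyset\}$ and $R=\bigcup_{i\in I}A_i$. Then
$x\in P(R)$, and (b) gives $|I|\ge L-(D+1)\gamma L>\gamma L$. We claim that
all points of $P(R)$ have level at most $\kappa_j$. If $y$ has a larger
level, then Lemma~\ref{lem:cover}(i) and (a) give a set $B\subseteq X(y)$
with $|B|\ge k_j$. At most $\gamma L$ of the lists $A_i$ miss $B$. Thus $R$
meets $B$, and $y\notin P(R)$. This proves the claim. Now
Lemma~\ref{lem:cover}(ii) covers $X(x)$ by at most $D+1$ sets. For each of
them, $Q$ is contained in a union of $D+1$ lists $A_i$ with $i\in I$, so the
set belongs to $\cK_{j+1}$.

Stage $j$ takes
$\Ot((|X|/\kappa_j)^m\kappa_j^{4\beta+3c\alpha+\alpha/2})
=\Ot((|X|/k)^mk^{\eps/2})$ scans, and this also bounds its number of
brackets. We now regard the whole sequence of stages as a procedure that
enumerates the family $\cB$ of all sets $B$, from all stages, of size at
least $k'=k/(2(D+1))$. Apply Lemma~\ref{lem:rounds} to $\cB$, with
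$\cC=\emptyset$, threshold $k'$, exponent $\eps/2$ and $\gamma=1/2$. This
runs the procedure $\Ot(k^{\eps/2})$ times. Let $A$ be the disjoint union of
the resulting $L$ lists, and let $\eta=L\theta$. A point $x$ of level at
least $k$ satisfies the hypothesis of (a) in some stage. For the
corresponding set $B$, we get $|A(x)|\ge(L/2)\,\theta|B|/2$, as required.
\end{proof}

\subsection{Samples of Optimal Size}

We next prove a version of the Clarkson--Shor bound~\cite{CS89} for filters;
compare~\cite{Mulmuley96}. If all relevant levels are already small, then few
filters suffice.

\begin{lemma}\label{lem:cs}
Fix an integer $c\ge1$. Let $A$ be a set of $\ell$-bit labels, let $R_1$ be a
set of halfspaces, and let $\kappa\ge2$. Suppose that every point of $P(R_1)$
has level at most $\kappa$ in $A$, and that $A$ names no halfspace more than
$\kappa$ times. Let $1/\kappa\le\pi\le1$ and $r=1+|R_1|+\pi|A|$. There is an
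explicit family of $(\kappa\ell)^{O(1)}$ filters such that, for one of them,
$R=R_1\cup\varphi(A)$ satisfies
\[
\sum_{v\text{ vertex of }P(R)}(1+\pi|A(v)|)^c=O(r^m).
\]
\end{lemma}

\begin{proof}
Take a prime $p=\Theta(\ell\kappa^{D+c+2})$ with $p\ge\kappa$, and let
$q=\lceil\pi p\rceil$ and $u=D+2(D+c+1)$. Then $\pi\le q/p\le2\pi$.

A \emph{candidate of type $j$} consists of $j$ labels of $A$ and $D-j$ walls
or members of $R_1$, whose hyperplanes meet in a single point $v\in P(R_1)$.
Its \emph{killers} are the labels in $A(v)$ and, for each of its own labels,
the smaller labels that name the same halfspace. There are at most
$(D+1)\kappa$ killers. The candidate \emph{survives} in $A'\subseteq A$ if
$A'$ contains its labels and none of its killers. Every surviving candidate
gives a vertex of $P(R_1\cup A')$, and every vertex arises from between $1$
and $2^D$ surviving candidates.

Let $y\ge1$, and form $A'$ by choosing labels independently with probability
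$\pi/2y$. A candidate of type $j$ with at most $y/\pi$ killers survives with
probability at least $(\pi/2y)^j/2$. The expected number of vertices is
$O(r^m)$, so there are $O((y/\pi)^jr^m)$ such candidates. In particular,
there are $O(\kappa^Dr^m)$ candidates altogether.

Now let $A'=\varphi(A)$ for a random filter. The labels and killers of a
candidate have distinct fingerprints, except with probability
$O(\kappa^2\ell/p)$. By the choice of $p$, these exceptions contribute
$O(r^m)$ to the expectation of our sum. For the remaining contribution, we
use that a sum of $2i$-wise independent indicators with mean $\mu$ is zero
with probability $O(\mu^{-i})$~\cite{BR94}. Group the candidates by the
smallest $y\in\{1,2,4,\dots\}$ for which they have at most $y/\pi$ killers.
Given distinct fingerprints, a candidate of type $j$ in group $y$ survives
with probability $O(\pi^jy^{-(D+c+1)})$. Thus, the group contributes
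$O(y^{D}r^m\cdot y^{-(D+c+1)}\cdot y^c)=O(r^m/y)$. Summing over $y$ proves
the lemma.
\end{proof}

\begin{theorem}\label{thm:sample}
Fix $\eps>0$, and let $k\le n$ be large. In time $O(n(n/k)^mk^\eps)$ and with
$O(1)$ words, we can deterministically find a list $R$ of halfspaces from $H$
such that every point of $P(R)$ has level at most $k^2$ in $H$, and
\[
\sum_{v\text{ vertex of }P(R)}(1+|H(v)|/k)^m=O((n/k)^m).
\]
\end{theorem}

\begin{proof}
Let $\beta<1/3$ be a small constant, and put $\kappa=k^{3\beta}$.
Lemma~\ref{lem:approx}, applied to $H$ with threshold $k$ and exponent
$\beta$, gives $A$ and $\eta$ with $|A|\le2\eta n\le2nk^{\beta-1}$. Apply the
lemma again, now to $A$, with threshold $\kappa$ and exponent $\beta$. This
gives a list $R_1$ of size at most $2\kappa^{\beta-1}|A|=O(n/k)$ such that
every point of $P(R_1)$ has level less than $\kappa$ in $A$. (If
$|A|<\kappa$, take $R_1=\emptyset$.) Both steps need
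$\Ot((n/k)^mk^\beta)$ scans.

Next, use Lemma~\ref{lem:cs} with $c=m$ and
$\pi=1/(\eta k)\in[k^{-\beta},1]$, so that $r=O(n/k)$. For each filter, we
evaluate the sum with Lemma~\ref{lem:enum}, and we give up after
$O((n/k)^m)$ scans. This finds a good filter with
$\Ot((n/k)^mk^{O(\beta)})$ scans, which is within the time bound if $\beta$
is small. Every point $x$ satisfies
\[
|H(x)|\le k+8(D+1)|A(x)|/\eta=O\big(k(1+\pi|A(x)|)\big).
\]
This gives the bound on the sum. For $x\in P(R)$, it also gives
$|H(x)|=O(k\kappa)\le k^2$.
\end{proof}

\section{A Time-Space Trade-Off for Points}\label{sec:points}

From now on, we measure the workspace in bits. Let
$b=\min\{s\log n,\,n/\log n\}$ if $m=1$, and $b=\min\{s\log n,\,n^{1/m}\}$ if
$m\ge2$. Then $b\ge\log n$ and
\begin{equation}\label{eq:cap}
b^m+b\log^mb=O(n).
\end{equation}
Our goal is time $O(n(n/b)^m)$ with $O(b)$ bits. Theorem~\ref{thm:sample}
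will reduce the problem to subproblems of size $b^{O(1)}$, so we treat these
first.

\subsection{Cells with Few Conflicts}\label{sec:cells}

A \emph{cell} $\Delta$ is a full-dimensional intersection of $O(1)$ simplices
whose corners are vertices of the arrangement of $H$ and the walls. Its
\emph{conflict list} $H_\Delta$ consists of the halfspaces whose interior
does not contain $\Delta$. It has at most $\sum_v(|H(v)|+D)$ members, where
$v$ ranges over the corners of $\Delta$. In a neighborhood of $\Delta$, the
polytopes $P(H)$ and $P(H_\Delta)$ agree.

A vertex $v$ of $P(H)$ \emph{belongs} to $\Delta$ if
$v+\tau(o-v)+(\tau^2,\dots,\tau^{D+1})$ lies in the interior of $\Delta$ for
all small $\tau>0$. For small $\tau$, this point is interior to $P(H)$ and
avoids any fixed hyperplane. Hence, if cells with disjoint interiors cover
$P(H)$ up to a set of lower dimension, then every vertex belongs to exactly
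one of them.

We need three classical results. Let $Y$ be a multiset of $M$ points in a
space of fixed dimension, and let a \emph{range} be a Boolean combination of
a bounded number of halfspaces. A \emph{$(1/r)$-net} is a subset of $Y$ that
meets every range with more than $M/r$ points of $Y$. A
\emph{$(1/r)$-approximation} is a weighted subset of total weight $M$ whose
weight in each range $Q$ is within $M/r$ of $|Y\cap Q|$.

\begin{theorem}\label{thm:known}
The following can be computed deterministically.
\begin{enumerate}
\item[(a)] A $(1/r)$-net of size $O(r\log r)$ and a $(1/r)$-approximation of
size $r^{O(1)}$, in time polynomial in $M$. The algorithm needs only the set
system, which can be listed by predicates on $O(1)$ points~\cite{CM96}.
\item[(b)] A $(1/r)$-approximation of size $r^{O(1)}$ in time $O(M\log r)$,
provided that $2\le r\le M^\alpha$ for a certain constant
$\alpha>0$~\cite{Matousek92}.
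\item[(c)] The vertices and edges of $P(R)$ for $|R|=k$. This takes
$O(k\log k)$ time and $O(k)$ words if $m=1$~\cite{PH77}, and $O(k^m)$ time
and words if $m\ge2$~\cite{Chazelle93}.
\end{enumerate}
\end{theorem}

We apply (a) and (b) to the coefficient vectors of halfspaces. The sets
$Y(x)$ are ranges, and so are the sets of members that separate two points.

\paragraph{Short pointers.}
Fix a constant $C$ and a \emph{root cell} with at most $b^C$ conflicts. All
cells in this subsection lie in the root cell. We refer to its conflicts by
\emph{pointers} of $O(\log b)$ bits, so that we can store $O(b/\log b)$ of
them. An operation on stored data, including a predicate on $O(1)$ pointers,
is called a \emph{step}. Let $C'$ be another constant. There are two cases.

If $b^{C'}>n$, then a word has $O(\log b)$ bits. We use ordinary indices, and
a step takes $O(1)$ time. All step counts below refer to this case.

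If $b^{C'}\le n$, we cut the input into $b^{C'}$ equal blocks. A pointer
consists of a block number and a rank among the conflicts of the root cell in
this block. To convert between pointers and indices, we read one block, so a
step takes $O(n/b^{C'})$ time. In this case, we replace
Theorem~\ref{thm:known}(b) by (a), and (c) by brute force, so that only
$O(1)$ full words are needed. The total number of steps for the root cell is
then still $b^{O(1)}$. We choose $C'$ larger than this exponent, so all steps
together take $O(n)$ time.

\begin{lemma}\label{lem:split}
There is a constant $\delta\in(0,1/(4m^2)]$ with the following property. Let
$|H_\Delta|\le k$, where $b^{1/(2m)}\le k\le b^C$, and let
$2\le\rho\le b^\delta$. With one pass over $H_\Delta$, $O(k\log\rho)$ steps
and $O(b)$ bits, we can compute
\begin{enumerate}
\item[(i)] $O(\rho^m)$ subcells of $\Delta$ with disjoint interiors and at
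most $k/\rho$ conflicts each, which cover $P(H)\cap\Delta$ up to a set of
lower dimension; and
\item[(ii)] for $1\le j\le\lceil\log\rho\rceil$, an $O(k/2^j)$-separator
$N_j$ for $H_\Delta$ of size $2^{O(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a square that is a small fixed power of $b$, so small that all
computations below that are polynomial in $M$ take $O(b^{1/(2m)})$ steps. Let
$r$ be a large constant multiple of $\rho$. Choose $\delta$ so that
$r\le M^\alpha$ and the approximations of Theorem~\ref{thm:known} have at
most $\sqrt M/r$ members.

We first summarize $H_\Delta$. We keep buffers $0,1,2,\dots$, where a member
of buffer $i$ has weight $M^{i/2}$. New halfspaces enter buffer $0$. When a
buffer has $M$ members, we compute a $(1/r)$-approximation for them and round
its weights down to multiples of $\sqrt M$. We empty the buffer and pass the
result to the next one, as a multiset with at most $\sqrt M$ members. The
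total weight never increases in this operation. Thus, $O(1)$ buffers are
used, and each causes a total error of at most $2k/r$ in any range. At the
end, we round all weights up to multiples of $k/M$. This gives a multiset $Y$
of size $O(M)$ such that every range $Q$ satisfies
\begin{equation}\label{eq:summary}
|H_\Delta\cap Q|\le(k/M)\,|Y\cap Q|+O(k/r).
\end{equation}
For (ii), let $N_j$ be a $2^{-j}$-net for $Y$.

For (i), we sample in two levels, following Chazelle and
Friedman~\cite{CF90}. Apply Lemma~\ref{lem:cs} to $Y$, with $R_1=\emptyset$,
$\kappa=\Theta(M)$, $\pi=r/M$ and $c=2m$, and find $R$ by trying all filters.
Dissect $P(R)$ as in Lemma~\ref{lem:enum}. For a simplex $\sigma$, let
$Y_\sigma$ be the union of the sets $Y(v)$ over its corners, and let
$t_\sigma=2+\pi|Y_\sigma|$. Then $\sum_\sigma t_\sigma^{2m}=O(r^m)$. Compute
a $(1/t_\sigma)$-net $R_\sigma$ for $Y_\sigma$, and dissect $P(R_\sigma)$
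into $O(t_\sigma^{2m})$ simplices $\sigma'$. The subcells are the
full-dimensional sets $\Delta\cap\sigma\cap\sigma'$. For a point $x$ in such
a subcell, $Y(x)$ is contained in $Y_\sigma$ and avoids $R_\sigma$, so
$|Y(x)|\le M/r$. Since $H(x)\subseteq H_\Delta$,
inequality~\eqref{eq:summary} gives $|H(x)|=O(k/r)$. Hence, the subcell has
$O(k/r+1)\le k/\rho$ conflicts.
\end{proof}

For a cell with $b$ conflicts, we can afford only $O(n)$ time. Its conflict
list is too long for the workspace by a factor $\log b$. We can split the
cell, but we cannot read the whole input for each subcell. The next lemma
avoids this.

\begin{lemma}\label{lem:load}
Let $|H_\Delta|\le b$, and split $\Delta$ by Lemma~\ref{lem:split} with $k=b$
and $\rho=\lceil\log b\rceil$. In total time $O(n)$ and with $O(b)$ bits, we
can load the conflict lists of the subcells, one after another, as lists of
pointers.
\end{lemma}

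\begin{proof}
Let $J=\lceil\log\rho\rceil$. For each corner of each subcell and each
$1\le j\le J$, select a piece of $N_j$ that contains the corner. Two subcells
are in the same \emph{class of depth $j$} if they select the same set of
pieces of $N_i$, for every $i\le j$. The classes of depths $0,\dots,J$ form a
tree. At depth $j$, it has at most $2^{cj^2}$ classes, for some constant $c$,
and also at most $O(\rho^m)$ classes.

For a class $w$ of depth $j$, let $U_w$ be the union of the conflict lists of
its subcells. If a halfspace has constant sign on each of the $O(1)$ selected
pieces of $N_j$, then it is in conflict with all subcells of $w$ or with
none. Hence, $|U_w|\le b/\rho+O(b/2^j)=O(b/2^j)$.

To store $U_w$, cut the input into blocks of length
$\lceil n/(b\,2^{c(j+1)^2})\rceil$. Represent each member by its block number
and its rank among the members of $H_\Delta$ in that block. We list the
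members in input order. We record the differences of consecutive block
numbers, and of consecutive ranks within a block, using $O(\log(2+x))$ bits
for a difference $x$. The differences sum to $O(b\,2^{c(j+1)^2})$. By
concavity, $U_w$ takes $O((j+1)^2b/2^j)$ bits. We traverse the tree
depth-first and keep only the sets on the current path. These take $O(b)$
bits in total.

The root set is built by one pass over the input. To build the set of a child
of $w$, we go through $U_w$ and identify each member by reading its block. We
test it against the subcells of the child. If it has a conflict, we encode it
by reading its new, shorter block. Over all classes of depth $j+1$, reading
blocks takes $O(n/2^j+\rho^mb/2^j)$ time. The tests and bit operations take
$O(\rho^m(j+1)^2b/2^j)$ steps. By~\eqref{eq:cap}, the sum over $j$ is $O(n)$.
At depth $J$, the same procedure turns $U_w$ into $O(b/\log b)$ pointers. The
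desired conflict lists are sublists of these.
\end{proof}

\begin{lemma}\label{lem:small}
If $|H_\Delta|\le b^C$, we can report the vertices of $P(H)$ that belong to
$\Delta$ in time $O(n(1+|H_\Delta|/b)^m)$ with $O(b)$ bits.
\end{lemma}

\begin{proof}
We split cells depth-first, and we maintain a bound $k$ on their number of
conflicts. Initially, $k=|H_\Delta|$. While $k>b$, we apply
Lemma~\ref{lem:split} with $\rho=\min\{b^\delta,\max\{2,k/b\}\}$ and divide
$k$ by $\rho$. A split reads the input once and takes
$O(n+k\log\rho)=O(n\rho)$ time. Since the recursion has constant depth, we
obtain $O((1+|H_\Delta|/b)^m)$ cells with at most $b$ conflicts each, within
the claimed time. It remains to handle each of them in $O(n)$ time.

Split such a cell and load the conflict lists by Lemma~\ref{lem:load}. If
$m=1$, apply Theorem~\ref{thm:known}(c) to each list. This takes
$O(b\log b)$ steps in total. If $m\ge2$, keep splitting with $\rho=b^\delta$
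as long as $k>b^{1/(2m)}$, and obtain each new list by going through the list
of the parent. Then apply Theorem~\ref{thm:known}(c), which now needs only
$O(\sqrt b)$ words. The depth is again constant. There are $O((b/k)^m)$ cells
with bound $k$, and each takes $O(k^m)$ steps. In both cases, the time is
$O(n)$ by~\eqref{eq:cap}. Each final cell reports the vertices that belong to
it.
\end{proof}

\subsection{Degenerate Input}\label{sec:degenerate}

We now drop the general position assumption. Number the walls and the
halfspaces, walls first, and write them as $\langle a_i,x\rangle\le f_i$. We
run the algorithm on the relaxed inequalities
$\langle a_i,x\rangle\le f_i+\xi_i$, where $0<\xi_1\ll\xi_2\ll\cdots$ are
symbolic infinitesimals~\cite{EM90}. These are in general position. However,
an original vertex may split into many vertices, and we must report just one
of them.

Let $x^\circ$ denote the limit of a point $x$ as the perturbation vanishes.
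For a point set $U$, let $T(U)$ be the set of original inequalities that are
tight at $x^\circ$ for all $x\in U$. The \emph{greedy basis} of a set of
inequalities consists of those members whose normal is not spanned by the
normals of earlier members. Consider an original vertex, and let $G$ be the
greedy basis of its tight inequalities. Every other tight inequality $h$ has
$a_h=\sum_{i\in G,\,i<h}\lambda_ia_i$. At the perturbed point defined by $G$,
its slack is $\xi_h-\sum_i\lambda_i\xi_i>0$. So $G$ defines a perturbed
vertex. It therefore suffices to report $v^\circ$ for those perturbed
vertices $v$ that are defined by the greedy basis of $T(\{v\})$.

To recognize these vertices, we \emph{extend} the conflict list of each cell
$\Delta$ by $O(1)$ members: the walls, and the greedy basis of $T(U)$ for
every nonempty set $U$ of corners of $\Delta$.

\begin{lemma}\label{lem:degenerate}
\begin{enumerate}
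\item[(i)] For every nonempty $U'\subseteq\Delta$, the extended list of
$\Delta$ contains the greedy basis of $T(U')$.
\item[(ii)] Let $v\in\Delta$ be a vertex of the perturbed polytope of the
extended list, and let $G$ be its defining set. Then $G$ is the greedy basis
of $T(\{v\})$ if and only if no adjacent vertex with the same limit arises by
exchanging a member of $G$ for an earlier inequality.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the limits of the points of $U'$ as convex combinations of the
limits of the corners. Let $U$ be the set of corners that receive a positive
coefficient. Then $T(U)\subseteq T(U')$. Let $h\notin H_\Delta$ be in the
greedy basis of $T(U')$. It holds at the limits of all corners, so
$h\in T(U)$. Thus, $h$ is in the greedy basis of $T(U)$.

(ii) By (i), we may restrict $T(\{v\})$ to the extended list. A greedy basis
admits no such exchange. If $G$ is not greedy, then some $h\notin G$ in
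$T(\{v\})$ has $a_h=\sum_{j\in G}\lambda_ja_j$, where the largest $i$ with
$\lambda_i\ne0$ exceeds $h$. The slack of $h$ at $v$ is positive and has
leading term $-\lambda_i\xi_i$, so $\lambda_i<0$. Hence, this slack decreases
along the edge that leaves hyperplane $i$, and the edge has length
$O(\xi_i)$. The inequality $h'$ that ends the edge has slack $O(\xi_i)$ at
$v$. This slack is also $\Omega(\xi_{h'})$, so $h'<i$.
\end{proof}

By (i), the extension for a subcell can be computed by one pass over the
extended list of its parent, in input order. For the $O(\log^mb)$ subcells in
Lemma~\ref{lem:load}, we do this simultaneously, with one pass over the input
and $O(b\log^mb)$ steps. For every other cell, we can afford a separate pass.
Short pointers refer to the extended list of the root cell. By (ii), the
final test takes $O(1)$ steps per vertex. Thus, the bounds of
Lemma~\ref{lem:small} do not change.

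\subsection{The Complete Algorithm}

\begin{theorem}\label{thm:main}
Let $D\ge2$ be fixed, $m=\lfloor D/2\rfloor$, and $s\ge1$. With $O(s)$ words,
we can report every vertex of $P(H)$ exactly once in deterministic time
\[
O\big(n\,(n/(s\log n))^m+n^m+n\log n\big).
\]
In particular, this bound holds with $m=\lceil d/2\rceil$ for the Voronoi
vertices of any $n$ points in $\R^d$.
\end{theorem}

\begin{proof}
By the definition of $b$, it suffices to achieve time $O(n(n/b)^m)$. Since
$b\ge\log n$, there is a constant $c\ge2$ such that $k=b^c$ is large. If
$n\le k$, apply Lemma~\ref{lem:small} to $\Delta_0$. Otherwise, find $R$ by
Theorem~\ref{thm:sample} with $\eps=1/2$, and dissect $P(R)$ by
Lemma~\ref{lem:enum} with $X=H$. This takes time
$O(n(n/k)^mk^{1/2})=O(n(n/b)^m)$.

Each simplex $\Delta$ has at most $(D+1)(k^2+D)\le b^{3c}$ conflicts. When it
appears, we pause the enumeration and apply Lemma~\ref{lem:small} with
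$C=3c$. By Lemma~\ref{lem:enum} and Theorem~\ref{thm:sample}, these calls
take total time
\[
O\Big(n\sum_\Delta(1+|H_\Delta|/b)^m\Big)
=O\Big(n\,(k/b)^m\sum_{v\text{ vertex of }P(R)}(1+|H(v)|/k)^m\Big)
=O(n(n/b)^m).\qedhere
\]
\end{proof}

If we report all perturbed vertices that lie on no wall, we obtain the
simplices of a Delaunay triangulation. In the plane, this also improves the
bounds for arbitrary triangulations in~\cite{KMRRSS18,ABOS17}. By the usual
liftings, Theorem~\ref{thm:main} covers power diagrams and farthest-site
diagrams. By polarity, it gives the facets of a convex hull in $\R^D$.

\section{Voronoi Diagrams of Line Segments}\label{sec:segments}

Now let $H$ be a set of $n$ pairwise disjoint closed segments in the plane,
some of which may be single points. We assume that no point is equidistant
from four of them. We enclose the segments, and the empty disks around their
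Voronoi vertices, in a large generic triangle that is handled symbolically.
Its sides are the \emph{walls}. For $R\subseteq H$, let $\VD(R)$ be the
Voronoi diagram of $R$ and the walls inside the triangle. Each segment counts
as one site.

We use the earlier notation with $D=3$ and $m=1$. Open disks in the triangle
take the role of points. Thus, $X(x)$ consists of the labels whose segment
meets the disk $x$, and $P(R)$ is the set of disks that meet no segment of
$R$. Its vertices are the disks that touch three sites. We identify each
point on an edge of $\VD(R)$ with the largest empty disk around it.

We recall some standard properties of these diagrams; see,
e.g.,~\cite{AKL13}. The diagram $\VD(R)$ has $\Theta(1+|R|)$ vertices and
edges. An edge consists of $O(1)$ straight and parabolic parts, and it is
defined by at most four sites. Each Voronoi region is star-shaped with
respect to its site. We can therefore enumerate all edges with $O(1)$ words
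and $O(1)$ scans per edge. For each site, we shoot a ray to the boundary of
its region, and we walk along this boundary with one scan for each vertex. We
keep each edge only for its site of smaller index.

An \emph{arc} $e$ is a closed connected part of an edge, and
$X(e)=\bigcup_{x\in e}X(x)$. The \emph{spokes} of a disk on $e$ join its
center to its contact points with the two sites of $e$. Their union over $e$
is the \emph{tile} of $e$. It is a polygon of constant size, bounded by parts
of the two sites and by the spokes of the two end disks. The tiles of all
edges have disjoint interiors and cover the triangle.

Unlike a halfspace, a segment can be in conflict with an edge without being
in conflict with one of its ends. The next two lemmas deal with this. The
first is a form of the domain decomposition lemma for medial
axes~\cite{CCM97}.

\begin{lemma}\label{lem:tile}
For every segment $h\in H$, there is at most one edge $e$ of $\VD(R)$ such
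that $h$ meets a disk on $e$ but neither of its end disks.
\end{lemma}

\begin{proof}
We show that $h$ lies in the interior of the tile of $e$. Let $y\in h$ lie in
the disk with center $c\in e$. The segment $cy$ avoids the sites of $\VD(R)$.
Suppose that it meets a spoke of an end disk in a point $z$. Then $z$ is
closer to $y$ than to any site. The largest empty disk around $z$ lies in the
end disk, so the end disk contains $y$, a contradiction. Hence, $y$ is
interior to the tile. The segment $h$ avoids the sites of $\VD(R)$ and the
end disks, so it does not meet the boundary of the tile.
\end{proof}

As a disk moves along an edge $e$, it starts or stops meeting a given segment
$O(1)$ times. We call these positions \emph{breakpoints}, and we count them
once for each label of $X$. For an arc $e'\subseteq e$, the size of $X(e')$
is at most the number of breakpoints in its interior plus the level of any
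disk in its interior.

\begin{lemma}\label{lem:cut}
Fix $\beta\in(0,1)$, and let $\kappa$ be large. With $O(1)$ words and
$\Ot(1+|X(e)|\kappa^{\beta-1})$ scans, we can enumerate a subdivision of $e$
into $O(1+|X(e)|\kappa^{\beta-1})$ arcs, each with fewer than $\kappa$
interior breakpoints. The subdivision depends only on $e$, $X$ and $\kappa$.
\end{lemma}

\begin{proof}
If there are fewer than $\kappa$ breakpoints, we do not cut. Otherwise,
parametrize $e$ by $[0,1]$, using a semialgebraic map of constant complexity.
Assign to a breakpoint $t$ the halfplane $\{(y,z) : z\ge2ty-t^2\}$. These
halfplanes form a list, as each is determined by $O(1)$ segments. The point
$((t_1+t_2)/2,\,t_1t_2)$ lies outside exactly those with $t_1<t<t_2$. Thus,
Lemma~\ref{lem:approx} for halfplanes gives a list of
$O(|X(e)|\kappa^{\beta-1})$ breakpoints that meets every open interval with
at least $\kappa$ breakpoints. We cut at these positions, and we find each
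next one by a scan.
\end{proof}

\begin{lemma}\label{lem:segsample}
Theorem~\ref{thm:sample} holds for segments.
\end{lemma}

\begin{proof}
The proofs of Lemma~\ref{lem:approx} and Theorem~\ref{thm:sample} use
geometry only through the enumeration of vertices and through
Lemmas~\ref{lem:brackets}, \ref{lem:cover} and~\ref{lem:cs}. We have
described the enumeration, and we now verify the three lemmas.

\emph{Lemma~\ref{lem:brackets}.} Whether a disk meets a segment is determined
by the signs of five polynomials of degree at most two in its center and
radius. Taking the monomials as coordinates turns them into five hyperplanes
in $\R^9$. We compute a $(k/ar)$-separator for the list of all these
hyperplanes, where $a=100$, in a simplex that contains the images of all
disks. That construction did not use general position. For a piece, let $B$
consist of the labels whose five signs are constant on it and indicate an
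intersection. Let $C$ also contain the labels with a nonconstant sign.

\emph{Lemma~\ref{lem:cover}.} For (i), shrink the disk towards its center. At
most three segments leave at a time, and at most one remains at the end. For
(ii), apply Lemma~\ref{lem:cut} to every edge of $\VD(R)$ whose end disks
have level at most $\kappa$. Let $\cK(R,\kappa)$ consist of the sets $X(e')$
of size at most $2\kappa$, over the resulting arcs $e'$. By
Lemma~\ref{lem:tile}, these edges satisfy
$\sum_e|X(e)|=O(|X|+\kappa(1+|R|))$. This gives the bound on sets and scans.
Suppose that all disks of $P(R)$ have level at most $\kappa$. Then no edge
and no arc is discarded. A disk $x\in P(R)$ can be enlarged to a disk on some
arc $e'$ of an edge $e$, so $X(x)\subseteq X(e')$. Let $Q$ consist of the at
most four segments that define $e$. Then $e$ is an edge of $\VD(R')$ whenever
$Q\subseteq R'\subseteq R$, and it is cut in the same way.

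\emph{Lemma~\ref{lem:cs}.} Its proof uses three facts about vertices. Each is
defined by a bounded number of sites, and these sites define only $O(1)$
vertices. A vertex occurs for $R$ if and only if $R$ contains its defining
segments and none of its conflicts. Finally, $O(1+|R|^m)$ vertices occur. All
three facts hold here. They also hold for the edges $e$ of $\VD(R)$, with
conflict sets $A(e)$ and with $4$ in place of $D$. So the lemma holds for
edges too if $\kappa\ge|A|$, which we use below.
\end{proof}

\begin{theorem}\label{thm:segments}
Let $H$ be a set of $n$ pairwise disjoint segments in the plane such that no
point is equidistant from four of them, and let $s\ge1$. With $O(s)$ words,
we can report every vertex of the Voronoi diagram of $H$ exactly once in
deterministic time $O(n^2/(s\log n)+n\log n)$.
\end{theorem}

\begin{proof}
Let $b=\min\{s\log n,\,n/\log n\}$. A \emph{cell} is now the intersection of
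the triangle with the tiles of $O(1)$ arcs, which may come from the diagrams
of different subsets. Its conflict list consists of the segments that, for
each of these arcs, meet the closure of a disk on the arc. For a single arc
$e$, this list is $H(e)$ together with $O(1)$ segments. Indeed, a third
segment that touches a disk in the interior of $e$ enters the nearby disks on
one side.

For a point in the tile of $e$, the largest empty disk around it lies in a
disk on $e$. So the conflict list of a cell contains every segment that is a
nearest site for a point of the cell. Hence, $\VD(H)$ and the diagram of the
conflict list have the same vertices in the cell. A vertex $v$ belongs to the
cell if $v+(\tau,\tau^2)$ lies in its interior for all small $\tau>0$.

We first check that Section~\ref{sec:cells} applies to these cells. The
relation $h\in X(e)$ is semialgebraic of constant complexity. By quantifier
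elimination and linearization, we can map the segments to points in a space
of fixed dimension so that all sets $X(e)$ and $X(e)\cap X(e')$ become
ranges. We thus obtain a summary $Y$ with~\eqref{eq:summary} as before.
Lemma~\ref{lem:cs} for edges gives a set $R$ with $\sum_et_e^2=O(r)$, where
$e$ ranges over the edges of $\VD(R)$ and $t_e=2+(r/M)|Y(e)|$. Let $R_e$ be a
$(1/t_e)$-net for $Y(e)$. For every edge $e'$ of $\VD(R_e)$, we form a
subcell by intersecting the cell with the tiles of $e$ and $e'$. There are
$O(r)$ subcells. Since $|Y(e)\cap Y(e')|\le M/r$, each has $O(k/r+1)$
conflicts. This proves Lemma~\ref{lem:split}(i).

In Lemma~\ref{lem:load}, we do not need separators. We group the $O(\rho)$
subcells by a balanced binary tree. A class of depth $j\le J$ has
$O(\rho/2^j)$ subcells, so $|U_w|=O(b/2^j)$, and the rest of that proof is
unchanged. In Lemma~\ref{lem:small}, we use Yap's deterministic
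algorithm~\cite{Yap87}, which computes the diagram of $k$ segments in
$O(k\log k)$ time and $O(k)$ words. We report the vertices that involve no
wall. Thus, a cell with $k\le b^{O(1)}$ conflicts takes $O(n(1+k/b))$ time.

It remains to find the root cells. Let $k=b^c$ be large, with $c\ge2$. If
$n\le k$, the triangle is the only root cell. Otherwise,
Lemma~\ref{lem:segsample} with $\eps=1/2$ gives a list $R$ in time
$O(n^2/b)$. The diagram $\VD(R)$ has $O(n/k)$ vertices, their levels sum to
$O(n)$, and every disk of $P(R)$ has level at most $k^2$. By
Lemma~\ref{lem:tile}, its edges satisfy $\sum_e|H(e)|=O(n)$.

We subdivide the edges by Lemma~\ref{lem:cut}, with $\kappa=k^4$ and
$\beta=1/2$. The root cells are the tiles of the resulting $O(n/k)$ arcs.
Enumerating them takes $\Ot(n^2/k)=O(n^2/b)$ time, and each has $O(k^4)$
conflicts. An edge $e$ that is actually cut has $|H(e)|=\Omega(k^4)$, so it
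yields $O(|H(e)|/k^2)$ arcs. Each arc has $O(k^2)$ conflicts in addition to
those with an interior breakpoint. Hence, the arcs of $e$ have $O(|H(e)|)$
conflicts in total, and all root cells together have $O(n)$ conflicts.
Processing them takes time $O(n(n/k+n/b))=O(n^2/b)$.
\end{proof}

\appendix

\section{The Lower Bound}\label{app:lower}

For completeness, we show that the trade-offs cannot be improved. We use the
method of Borodin and Cook~\cite{BC82} and Beame~\cite{Beame91}, in the form
in which McKay and Williams~\cite{MW19} apply it to listing the values that
do not occur in an array. Let $b=s\log n$ and $m=\lceil d/2\rceil$. The
inputs have integer coordinates of size $O(n)$, so the state of an algorithm
is a string of $O(b)$ bits.

\begin{theorem}
Fix $d\ge2$. An algorithm with $O(s)$ words that reports the Voronoi vertices
of $n$ points in $\R^d$ needs time $\Omega(n(n/b)^m+n^m)$ in the worst case.
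This holds even if it is randomized and errs with probability $1/3$.
\end{theorem}

\begin{proof}
First let $d=2m-1$, and write points as $(y,z)\in\R^m\times\R^{m-1}$. The
sites lie on the $m$ lines $\{(te_j,c_j) : t\in\R\}$, where $e_j$ is the
$j$th unit vector and $c_1,\dots,c_m$ are affinely independent $0/1$-vectors.
A point $(y,z)$ has at most two nearest sites on line $j$. It has two exactly
if $y_j$ is the midpoint of two consecutive parameters $t$ on this line. For
given $y$, requiring equal distance to the nearest sites on all lines gives
$m-1$ independent linear equations for $z$. So the Voronoi vertices
correspond to the $m$-tuples $y$ of midpoints. For $d=2m$, we add a
coordinate and one site $(0,\dots,0,1)$. The distance to this site determines
the new coordinate of each vertex, and the correspondence remains.

Let $N=\lfloor(n-1-m)/(3m)\rfloor$. On each line, we put fixed sites at
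$t=0,2,\dots,4N$. We add $N$ sites at distinct random odd values in this
range, stored in random order. The $O(1)$ leftover sites go to
$t=4N+1,4N+2,\dots$ on the first line. The integer midpoints on a line are
exactly its $N$ missing odd values. Thus, there are $N^m$ Voronoi vertices
with integral $y$, and we call them \emph{special}. Their coordinates reveal
$y$. So do the indices of their defining sites, which are fixed sites.

Fix the random bits so that the algorithm is correct on at least $2/3$ of
these inputs. We may assume that it takes at most $n^{m+1}$ steps, and we
include the step number in the state. Cut the computation into phases of
$\lfloor N/2\rfloor$ steps. Given its starting state, a phase is a decision
tree. Suppose that it reports more than $\lambda^m$ distinct special vertices
on the way to some leaf. Then it claims that more than $\lambda$ values are
missing on one of the lines. At most $N/2$ random sites of this line have
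been read. So, given that this leaf is reached, all these claims are true
with probability at most $(2/3)^\lambda$.

There are $2^{O(b)}$ starting states. Hence, for a suitable $\lambda=O(b)$,
there is an input on which the algorithm is correct and on which no phase
reports more than $\lambda^m$ special vertices. On this input, it needs at
least $(N/\lambda)^m$ phases. It also needs $N^m$ steps to write the output.
The two bounds give the theorem.
\end{proof}

For $d=2$, all sites but one are collinear, so no point is equidistant from
four of them. The lower bound therefore applies to
Theorem~\ref{thm:segments} as well.

\end{document}
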